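# A Lagrangian proof that a plastikstufe obstructs symplectic fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niederkrüger proved that a contact manifold containing a plastikstufe has no semipositive symplectic filling. We give a short proof that uses no Bishop family. We lift the plastikstufe to a smooth Lagrangian submanifold of the symplectization whose periods are multiples of an arbitrarily small number. The analysis at the singular core, the boundary point lemma and the energy estimate are then replaced by Stokes' theorem and the monotonicity lemma.

## 1. Introduction

Let $(M,\xi=\ker\alpha)$ be a closed contact manifold of dimension $2n-1\ge 3$. A *filling* is a compact symplectic manifold $(W,\omega)$ with $\partial W=M$ and an outward Liouville field near $\partial W$ that induces a positive multiple of $\alpha$. It is *semipositive* if every $A\in\pi_2(W)$ with $\omega(A)>0$ and $c_1(A)\ge 3-n$ has $c_1(A)\ge0$. This is automatic for $n\le3$.

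A *plastikstufe* [N1] is an embedded $P=D^2\times S\subset M$, where $S$ is a closed $(n-2)$-manifold, which we may take connected and which we identify with the core $\{0\}\times S$. The form $\beta=\alpha|_{TP}$ is required to define a foliation, singular only along $S$, of the following kind.

* In tubular coordinates $(re^{i\varphi},s)$ near $S$, the form $\beta$ is a positive multiple of $r^2d\varphi$.
* The boundary $\partial P$ is a leaf. In particular it is Legendrian.
* The rest, $P^\circ=P\setminus(S\cup\partial P)$, is foliated by a circle's worth of strips $(0,1)\times S$, each starting at $S$ and approaching $\partial P$.

As in [N1], we label each strip by the angle at which it leaves $S$. This gives a submersion $\theta\colon P^\circ\to\mathbb R/2\pi\mathbb Z$ with $\theta=\varphi$ near $S$ and
$$\beta=f\,d\theta,\qquad f>0 .$$

**Theorem** (Niederkrüger [N1, Theorem 1]). *If $M$ contains a plastikstufe, then $M$ has no semipositive filling. If moreover $\dim M\le5$, it has no filling at all.*

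### Previous proofs

The proof in [N1] extends the three-dimensional argument of Gromov [Gr] and Eliashberg [E1]. It studies holomorphic discs with boundary on $P$, starting from a Bishop family of discs that shrink to the points of $S$. The simplest version I know is that of Massot, Niederkrüger and Wendl [MNW, Theorem 4.4], with the analysis presented in [N2]. It follows the same scheme and also covers bordered Legendrian open books and certain weak fillings.

Schmaltz, Suhr and Zehmisch [SSZ] add polyfolds to this scheme and remove semipositivity for overtwisted manifolds. Another route combines overtwistedness criteria [CMP, Hu] with contact homology [BvK, Pa]. Both need far more machinery. An unpublished proof by Chekanov is mentioned in [N1]; I have not seen it and cannot exclude an overlap.

### What is new

The new element is the proof. The boundary condition $P$ is not Lagrangian, and along $S$ it is not even totally real. This causes most of the work in the Bishop-family argument. We use a different boundary condition. In the symplectization $(\mathbb R_+\times M,\ \lambda=\rho\alpha)$, the graph
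$$\rho=c/f\quad\text{over }P^\circ$$
satisfies $\lambda=c\,d\theta$, so it is Lagrangian for every constant $c>0$.

Near the core, this Lagrangian is a small circle times a zero section. Near $\partial P$, after one explicit change, it is a zero section. Both descriptions hold in boxes *whose size does not depend on $c$*. For small $c$, a disc of area $2\pi c$ through the middle of a box cannot leave that box. So exactly one such disc passes through a point at the first end, and none passes through a point at the second. But the parity of this number cannot change.

The steps of [N1] are replaced as follows.

| Bishop-family proof | This proof |
|---|---|
| Contact normal form at $S$, special complex structure on $T^*S$, pseudoconvex model (Props. 4, 5, App. B) | Coisotropic neighbourhood theorem and any product complex structure |
| Discs degenerating at $S$, and an intersection argument to keep other discs away (Props. 6, 7) | No degeneration; monotonicity lemma |
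| Boundary point lemma as a barrier at $\partial P$ (Cor. 3) | The same monotonicity lemma, in the second box |
| Index and kernel of a coupled boundary value problem (Props. 8, 9) | The split boundary condition $S^1\times\mathbb R^{n-1}$ |
| Energy estimate and exclusion of disc bubbles (Props. 10, 11) | Stokes' theorem |
| Moduli spaces of bubble trees (Prop. 12) | One incidence condition, as in Hofer–Salamon [HS] |

As in the earlier proofs, the last step counts the ends of a 1-manifold. No result about plastikstufes, overtwistedness or Bishop discs is used. I do not treat weak fillings or remove semipositivity.

Several ingredients have precedents. Lifts of pre-Lagrangian submanifolds appear in [EHS]. Discs on Lagrangian cylinders, and counts of discs through a point, appear in [E2, EP]. The cut-off forms of Lemma 2 are those of Hofer's energy [Ho]. Murphy [Mu] obtained different, closed Lagrangians from special plastikstufes by means of $h$-principles.

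## 2. Standard facts

All almost complex structures are compatible with the symplectic form. Let $D$ be the closed unit disc. Given a Lagrangian $L\subset X^{2n}$ and a smooth family $(J_\zeta)_{\zeta\in D}$ on $X$, a *disc* is a smooth map $u\colon(D,\partial D)\to(X,L)$ with $du\circ i=J_\zeta(u)\circ du$ at each $\zeta\in D$. We write $\mu(u)$ for its Maslov index.

**(A) Neighbourhood theorems.** A closed Legendrian $\Lambda$ has a neighbourhood contactomorphic to a neighbourhood of $\Lambda$ in $(\mathbb R\times T^*\Lambda,\ dz+p\,dq)$ [Ge, §2.5]. If two coisotropic embeddings of a manifold induce the same 2-form, the identification of their images extends to a symplectomorphism of neighbourhoods [Go].

**(B) Monotonicity** [Si, Props. 4.3.1, 4.7.2]. Fix $(Y,\omega,J)$, a properly embedded Lagrangian $Z\subset Y$ (possibly empty) and a compact set $C\subset Y$. There is $\hbar>0$ such that every proper $J$-holomorphic map $(\Sigma,\partial\Sigma)\to(Y,Z)$ from a connected surface that meets $C$ and has area less than $\hbar$ is constant.

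**(C) Fredholm theory** [MS, Theorem C.1.10 and §§2.5, 3.1, 3.2]. The linearized operator $D_u$ at a disc has index $n+\mu(u)$. On a line bundle over $D$, a Cauchy–Riemann operator with boundary Maslov index at least $-1$ is onto. Every nonconstant holomorphic sphere covers a simple one. If $J$ is generic on an open set, the unparametrized simple spheres in class $A$ that meet this set form a manifold of dimension $2n-6+2c_1(A)$.

**(D) Gromov compactness** ([FZ, Theorem 1.1], applied to graphs in $\mathbb C\times X$). Let $u_\nu$ be discs in a fixed class of $H_2(X,L)$, with images in a compact subset of $X$ and boundaries in a compact subset of $L$. Then a subsequence converges to a disc $u$ in $C^\infty_{\rm loc}(D\setminus\Gamma)$, where $\Gamma$ is finite. For each $\zeta\in\Gamma$ there is a connected, nonconstant, finite union of $J_\zeta$-holomorphic spheres and discs ("bubbles") through $u(\zeta)$. Disc bubbles occur only for $\zeta\in\partial D$. The classes of $u$ and of the bubbles add up to the class of $u_\nu$.

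## 3. The Lagrangian

Give $\mathbb C$ the form $d(|w|^2d\arg w)$, which is twice the standard area form. We identify a manifold with the zero section of its cotangent bundle.

**Proposition 1.** *There are $a>0$ and, for $j=0,1$, a manifold $Z_j$, a compact hypersurface $N_j\subset Z_j$ and a relatively compact open neighbourhood $V_j\subset T^*Z_j$ of $N_j$, with the following property. Define the compact boxes*
$$B_0=\{|w|\le3a\}\times\overline V_0\subset\mathbb C\times T^*Z_0,\qquad B_1=\overline V_1\subset T^*Z_1 .$$
*For every small $c>0$, the symplectization contains disjoint symplectically embedded copies of (neighbourhoods of) $B_0$ and $B_1$, and a Lagrangian submanifold $L\cong P^\circ$, such that:*

1. *The form $\lambda|_L-c\,d\theta$ is exact.*
2. *Near $B_0$ we have $L=\{|w|^2=c\}\times Z_0$ and $\theta=\arg w$. Near $B_1$ we have $L=Z_1$.*
3. *The sets $\partial_0K=\{|w|^2=c\}\times N_0$ and $\partial_1K=N_1$ form the boundary of a compact connected domain $K\subset L$.*

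*Proof.* Rescale $\alpha$ so that $\beta=r^2d\varphi$ near $S$ and, by (A), so that $\alpha=dz+p\,dq$ near $\Lambda=\partial P$. Put
$$L'=\{(c/f(x),x):x\in P^\circ\}.$$
Then $\lambda|_{L'}=c\,d\theta$. We build the two boxes over disjoint neighbourhoods of $S$ and $\Lambda$.

*The box at the core.* The Reeb field is not tangent to $P$ along $S$, because $TP\subset\xi$ there. Let $\phi_t$ be its flow. For $(w,\rho,t)$ near $(0,1,0)$ and $s\in S$, the map
$$F(w,\rho,t,s)=\bigl(\rho,\ \phi_t(w/\sqrt\rho,\,s)\bigr)$$
is therefore an embedding, and
$$F^*\lambda=|w|^2d\arg w+\rho\,dt .$$
The kernel of $F^*d\lambda$ is $TS$. Its dimension $n-2$ equals the codimension of $F$, so $F$ is coisotropic.

Let $Z_0=\mathbb R\times S$, with coordinate $\rho$ on $\mathbb R$ and dual momentum $-t$. The domain of $F$ is also coisotropic in $\mathbb C\times T^*Z_0$, with the same induced form. By (A), $F$ extends to a symplectic embedding of a neighbourhood of $\{0\}\times N_0$, where $N_0=\{1\}\times S$.

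This embedding takes $\mathbb C\times Z_0$ locally onto an open subset of $\mathbb R_+\times P$. So near a small enough box $B_0$, the submanifold $\mathbb R_+\times P$ is exactly $\mathbb C\times Z_0$. On it $\rho f=|w|^2$ and $\theta=\arg w$. Hence $L'=\{|w|^2=c\}\times Z_0$ there.

*The box at the boundary.* Along $\Lambda$ we have $dz|_{TP}=\beta\ne0$. Replacing $z$ by $-z$ if necessary, assume that $z\geq0$ on $P$ near $\Lambda$, and write $\alpha=\kappa+p\,dq$ with $\kappa=\pm dz$. Choose $\varepsilon$ and then $\delta$ small, and let $U=\{|z|<\delta,\ |p|<\varepsilon\}$. Then $(z,q)$ maps $P\cap U$ diffeomorphically onto $[0,\delta)\times\Lambda$.

The map $(\rho,z,q,p)\mapsto\rho(\kappa+p\,dq)$ identifies $\mathbb R_+\times U$ with the open cone
$$\mathcal C=\{\rho\kappa+p'dq:\ |p'|<\varepsilon\rho\}\subset T^*\bigl((-\delta,\delta)\times\Lambda\bigr),$$
and it identifies $\lambda$ with the tautological form. Thus $L'\cap\mathcal C$ is the graph of a 1-form over $Z_1=(0,\delta)\times\Lambda$. This 1-form is $\lambda|_{L'}=c\,d\theta$.

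Fix a function $g\ge0$ with compact support in $(0,\delta)$ and with $g=1$ near $\delta/2$. Define $L$ by replacing $L'\cap\mathcal C$ with the graph of
$$c\,d\theta+g(z)\,\kappa .$$
This graph still lies in $\mathcal C$, since we have only increased $\rho$. The added form has a primitive that vanishes near $z=\delta$. So $L$ is an embedded Lagrangian satisfying (1).

Let $N_1=\{\delta/2\}\times\Lambda$. Choose $V_1$ so small that $g=1$ near the projection of $\overline V_1$ and $\overline V_1+\kappa\subset\mathcal C$. For small $c$, fibrewise translation by the closed form $c\,d\theta+\kappa$ embeds $B_1$ symplectically in $\mathcal C$ and takes the zero section to $L$. This completes (2).

For (3), let $K$ correspond to $P$ with the tube $\{r<\sqrt c\}$ and the collar $\{z<\delta/2\}$ removed. ∎

## 4. Discs on the Lagrangian

**The constant $c$.** Fix any compatible structures $I_j$ on $T^*Z_j$. Use $i\oplus I_0$ on $B_0$ and $I_1$ on $B_1$. Choose an open set $V'$ with $N_0\subset V'$ and $\overline{V'}\subset V_0$. Let $\hbar$ be the least of the constants that (B) gives in the following three cases.

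| | $Y$ | $Z$ | $C$ |
|---|---|---|---|
| (a) | $V_1$ | $Z_1\cap V_1$ | $N_1$ |
| (b) | $\{a<\lvert w\rvert<3a\}\times V_0$ | $\emptyset$ | $\{\lvert w\rvert=2a\}\times\overline{V'}$ |
| (c) | $V'$ | $Z_0\cap V'$ | $N_0$ |

None of these data depends on $c$. Fix $c$ as in Proposition 1 with
$$c<a^2,\qquad 2\pi c<\hbar .$$
Choose $\rho_0,\rho_1>0$ so that the shell $\Omega=\{2\rho_0<\rho<\rho_1\}$ contains $K\cup B_0\cup B_1$. Replace $L$ by $L\cap\Omega$, and put $O=\Omega\setminus(B_0\cup B_1)$.

**The filling.** Suppose that $M$ has a semipositive filling. Multiply its symplectic form by a small constant and attach a cylindrical end. The result is a semipositive manifold $(X,\omega)$ that contains the part $\{\rho\ge\rho_0\}$ of the symplectization, with relatively compact complement $X_0$.

Choose $J$ on $X$ equal to the fixed structures on the boxes and cylindrical on $\{\rho\ge\rho_0\}\setminus\Omega$. Cylindrical means that $J$ preserves $\xi$ and sends $\rho\partial_\rho$ to the Reeb field. Take $J$ generic on $X_0$.

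Every nonconstant sphere meets $X_0$, because $\omega$ is exact on the end. So by (C), every simple sphere has $c_1\ge3-n$, and hence $c_1\geq 0$ by semipositivity. Adding a marked point to the simple spheres with $c_1=0$, we obtain:

> **(S)** Every $J$-holomorphic sphere has $c_1\ge0$. The nonconstant ones with $c_1=0$ lie in the image of a smooth map $e\colon\mathcal S\to X$, where $\mathcal S$ is a manifold of dimension $2n-4$.

We use families $(J_\zeta)$ that equal $J$ outside $O$. The next two lemmas hold for every such family, including constant families. The *degree* $\deg u$ of a disc is the degree of $\theta\circ u|_{\partial D}$.

**Lemma 2.** *Nonconstant $J_\zeta$-holomorphic spheres avoid $\{\rho>\rho_0\}$. In particular, they are $J$-holomorphic and miss $L$. Every disc $u$ avoids $\{\rho>\rho_1\}$ and satisfies*
$$\int_{u^{-1}(\Omega)}u^*\omega\ \le\ 2\pi c\,\deg u .$$
*A nonconstant disc has degree at least $1$.*

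*Proof.* Note first that if a nonconstant map from a connected surface meets an open set, its differential is nonzero somewhere on the preimage. Otherwise one of its level sets would be open and closed.

Let $\chi(\rho)$ vanish for $\rho\le\rho_0$, have positive derivative for $\rho>\rho_0$, and equal $\rho$ for $\rho\ge2\rho_0$. The form
$$\sigma=d(\chi\alpha)=\chi'\,d\rho\wedge\alpha+\chi\,d\alpha$$
extends by zero to an exact form on $X$. It equals $\omega$ on $\Omega$, and it is positive on $J_\zeta$-complex lines throughout $\{\rho>\rho_0\}$.

The integral of $\sigma$ over a sphere is zero, which proves the first claim. Its integral over a disc is $\int_{\partial D}u^*\lambda=2\pi c\deg u$, which proves the inequality. The left side of the inequality is positive for nonconstant $u$, since $L\subset\Omega$.

Now take instead $\chi=0$ for $\rho\le\rho_1$ and $\chi'>0$ for $\rho>\rho_1$. Then $\int u^*\sigma=0$, so $u$ avoids $\{\rho>\rho_1\}$. ∎

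Call a disc *standard* if it lies in $B_0$ and has the form
$$u(\zeta)=(\sqrt c\;m(\zeta),\,b),\qquad m\in\operatorname{Aut}(D),\quad b\in Z_0 .$$

**Lemma 3.** *Let $u$ be a disc of degree $1$. If $u$ misses $O$, or if $u(\partial D)$ meets $\partial K$, then $u$ is standard.*

*Proof.* By Stokes' theorem, a holomorphic disc in $T^*Z_j$ with boundary on $Z_j$ is constant. So $u$ does not lie in $B_1$. If $u$ lies in $B_0$, its second component is constant. Its first component is then $\sqrt c$ times a holomorphic self-map of $(D,\partial D)$ of degree $1$, so $u$ is standard. A disc that misses $O$ lies in one of the boxes, by connectedness. This settles the first case.

By Lemma 2, the area of $u$ in the boxes is less than $\hbar$. In case (a) or (b) of the table, suppose that $u(\zeta)\in C$. Let $\Sigma$ be the component of $u^{-1}(Y)$ containing $\zeta$. The map $u\colon\Sigma\to Y$ is proper and has boundary on $Z=L\cap Y$, so it is constant by (B). Then $\Sigma$ is compact as well as open, so $\Sigma=D$. This contradicts $\deg u=1$. Hence $u$ misses both $\partial_1K$ and $\{|w|=2a\}\times\overline{V'}$.

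Finally, suppose that $u(\zeta)\in\partial_0K$. Let $\Sigma$ be the component of $u^{-1}(\{|w|<2a\}\times V')$ containing $\zeta$, and write $u=(w,v)$ on $\Sigma$. Since $u$ misses $\{|w|=2a\}\times\overline{V'}$, the holomorphic map $v\colon\Sigma\to V'$ is proper. It has boundary on $Z_0$, meets $N_0$ and has area less than $\hbar$. By case (c) it is constant. Again $\Sigma=D$, so $u$ lies in $B_0$ and is standard. ∎

## 5. Proof of the theorem

Choose an embedded arc $\gamma\subset K$ from $\partial_0K$ to $\partial_1K$, and put $\zeta_k=e^{2\pi ik/3}$. Let $\mathcal M$ be the space of discs $u$ of degree $1$ with
$$u(1)\in\gamma,\qquad \theta(u(\zeta_k))=\theta(u(1))+\tfrac{2\pi k}{3}\quad(k=1,2).\tag{$*$}$$
Lemma 3 has two consequences.

* Exactly one $u_0\in\mathcal M$ has $u_0(1)\in\partial\gamma$. Such a disc is standard, so $u_0(1)$ is the endpoint on $\partial_0K$, and then $(*)$ determines $b$ and $m$.
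* Every $u\in\mathcal M$ has $u(\partial D)\subset K$. To leave $K$, the boundary would have to meet $\partial K$. But then $u$ is standard and its whole boundary lies in $\partial_0K$.

**Lemma 4.** *For a generic family $(J_\zeta)$, the space $\mathcal M$ is a manifold with boundary $\{u_0\}$, of dimension $\mu(u)-1$ near $u$. Moreover, no $u\in\mathcal M$ with $\mu(u)=2$ meets $e(\mathcal S)$.*

*Proof.* At a standard disc, $D_u$ is the ordinary $\bar\partial$ on a sum of line bundles with Maslov indices $2,0,\dots,0$. So $\mu(u)=2$, the operator is onto, and its kernel consists of the variations of $(m,b)$. The values $u(1)$, $\theta(u(\zeta_1))$, $\theta(u(\zeta_2))$ are local coordinates on the space of pairs $(m,b)$. Hence $(*)$ is a transverse condition, also at $\partial\gamma$. Standard discs miss $e(\mathcal S)$ by Lemma 2.

Every other disc of degree $1$ meets $O$ by Lemma 3, so the usual argument [MS, §3.4] applies. We recall it. Vary $(J_\zeta)$ in a Floer $C^\varepsilon$-space of perturbations vanishing outside $O$, and fix a finite set $E\subset D$. Consider the linearization
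$$(\dot u,\dot J)\longmapsto D_u\dot u+\tfrac12\dot J_\zeta(u)\circ du\circ i\ \in L^4,$$
restricted to those $\dot u\in W^{1,4}$ that are tangent to $L$ along $\partial D$ and vanish on $E$.

The range is closed. An element $\eta$ of its annihilator satisfies $D_u^*\eta=0$ on $\operatorname{int}D\setminus E$. On the nonempty open set where $u\in O$ and $du\ne0$, the second term can take any value at a given point and have arbitrarily small support. So $\eta$ vanishes on this set, and hence everywhere by unique continuation.

The linearization is therefore onto. It follows that the universal space of these discs is a Banach manifold on which evaluation at finitely many distinct points is a submersion, with target $L$ at boundary points and $X$ at interior points.

Now apply the Sard–Smale theorem. The conditions $(*)$ have codimension $(n-1)+2$, so
$$\dim\mathcal M=n+\mu-(n+1)=\mu-1 .$$
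The map $e$ does not depend on the family, and its image misses $L$. The triples $(u,\zeta,y)\in\mathcal M\times\operatorname{int}D\times\mathcal S$ with $u(\zeta)=e(y)$ thus form a manifold of dimension
$$(\mu-1)+2+(2n-4)-2n=\mu-3 .$$
For $\mu=2$ it is empty. ∎

Fix a generic family and let $\mathcal M_0$ be the component of $u_0$. All its discs are homotopic to $u_0$, so they have Maslov index $2$ and area $2\pi c$. Thus $\mathcal M_0$ is a 1-manifold with exactly one boundary point. We show that it is compact.

Take a sequence in $\mathcal M_0$. The boundaries lie in $K$, and by Lemma 2 the images lie in a compact set. Let $u$ and $\Gamma$ be given by (D).

*There are no bubbles at the boundary.* Spheres miss $L$, so each point of $\Gamma\cap\partial D$ carries a nonconstant disc bubble. The degrees of $u$ and of the disc bubbles add up to $1$, and each nonconstant one has degree at least $1$. So if $\Gamma\cap\partial D$ is nonempty, it is a single point and $u$ is constant. The sequence then converges to this constant at two of the three points $1,\zeta_1,\zeta_2$, which contradicts $(*)$. Hence $\Gamma\subset\operatorname{int}D$ and $u\in\mathcal M$.

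*There are no bubbles in the interior.* Let $A_j$ be the classes of the sphere bubbles. By Lemma 4,
$$1\le\mu(u)=2-2\sum_jc_1(A_j).$$
By (S), every $c_1(A_j)$ is therefore zero, and $\mu(u)=2$. A point $\zeta\in\Gamma$ would now satisfy $u(\zeta)\in e(\mathcal S)$, which Lemma 4 excludes.

So $\Gamma=\emptyset$, and the subsequence converges in $\mathcal M_0$. Thus $\mathcal M_0$ is a compact 1-manifold with exactly one boundary point, which is impossible. Hence $M$ has no semipositive filling. If $\dim M\le5$, every filling is semipositive, so $M$ has no filling. ∎

**Remark (singular boundary).** Later papers often use a variant in which $\beta$ vanishes at the points of $\partial P$ and $\theta$ extends to a submersion up to $\partial P$. The proof covers this variant with $L=L'$; only the construction of $B_1$ changes.

In this case $f$ is smooth up to $\partial P$ and vanishes there. Also $df\wedge d\theta=d\beta\ne0$ along $\partial P$, because an $n$-dimensional subspace of $\xi$ cannot be isotropic. So $f$ is a collar coordinate. Near $\{1\}\times\partial P$, the sheet $\{f=c/\rho\}$ of $L'$ converges smoothly to the Lagrangian $Z_1=\mathbb R_+\times\partial P$ as $c\to0$. In a fixed Weinstein neighbourhood it is the graph of a closed 1-form tending to zero. Take $N_1=\{1\}\times\partial P$, and embed $B_1$ by translation by this form.
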